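\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath}
\parskip\medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Theorem}{Main Result}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\<{\langle}
\def\>{\rangle}
\newcommand{\proof}{\emph{Proof.~}}
\def\qed{{\hfill\hphantom{.}\nobreak\hfill$\Box$}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Wa}{W_{\mathrm{aff}}}

\begin{document}

\title{\bf Affine buildings defined by generalized polygons and spherical buildings with valuation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, for every $n\geq 3$, a generalized $n$-gon with real valuation is the building at infinity of a two-dimensional $\R$-building. This was conjectured by Struyve and Van Maldeghem, who settled $n=3$, $n=4$ and the discrete case of $n=6$. We deduce it from a theorem valid in every rank and for ordered value groups $\Lambda$ that need not be archimedean: the valuations of a spherical building $\Delta$ correspond bijectively to the pointed affine $\Lambda$-buildings with $\Delta$ at infinity. No Moufang condition, thickness or irreducibility is assumed.
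\end{abstract}

\section{Introduction}

The classification of affine buildings by Jacques Tits \cite{Tits} passes through the spherical building at infinity. In the irreducible case of dimension at least three, the affine building is recovered from a valuation of a root datum by the construction of Bruhat and Tits \cite{BT}. In dimension two there may be no root datum. The building at infinity is a generalized $n$-gon that need not be Moufang, and Berenstein and Kapovich \cite{BK} showed that every $n\geq 3$ occurs.

To describe the polygons that arise, Van Maldeghem \cite{VM} defined discrete valuations directly on the geometry. Struyve and Van Maldeghem \cite{SVM1} extended the definition to real values, and proved that every point of a two-dimensional $\R$-building induces a valuation on the polygon at infinity. In \cite{SVM2} they conjectured the converse for all $n\geq3$, and proved it for $n=3$, for $n=4$, and for discrete valuations with $n=6$. They report that their method also reaches $n=5$, without giving the proof. They further showed that the residue of a valuation is a weak generalized $n$-gon if $n\leq 6$. We know of no later progress on either question.

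Here we prove the conjecture, and the statement on residues, for all $n$. The proof uses neither the dimension nor the real numbers. We therefore define valuations on an arbitrary spherical building, by conditions on its residues of rank one and two, and show that they are equivalent to pointed affine $\Lambda$-buildings in the sense of Bennett \cite{Ben}. There is also a version without base point, in which the positivity axiom is dropped and the ultrametric inequality is replaced by a four-point condition.

Several parts of this picture were known. In rank one it is the description of a tree by its ends, due to Tits \cite{Tits} and Alperin and Bass \cite{AlBa}. For valued root data the building was constructed in \cite{BT} and, for general $\Lambda$, by H\'ebert, Izquierdo and Loisel \cite{HIL}. Dress and Terhalle \cite{DT} obtained the building of a general linear group from a valuated matroid. There are also uniqueness theorems, by which an $\R$-building is determined by its boundary together with the panel trees \cite{Tits} or with a vector-valued cross ratio (Beyrer \cite{Bey}). Our contribution is the existence theorem in the absence of a group.

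From \cite{SVM2} we take the idea that the points of the building are themselves valuations, and that an apartment consists of those for which a given ordinary $n$-gon is non-folded. There, new valuations are produced by translating a given one, which requires a case analysis for each $n$. We instead consider all valuations of the form
$$u(y,y')-b(y)-b(y')+2\cos(\pi/n)\,b(x),$$
where $x$ is incident with $y$ and $y'$, and $b$ is a real function on the elements of the polygon. The problem is then to extend a suitable function $b$ from one ordinary $n$-gon to the whole polygon. This can be done one half-apartment at a time, and a concavity estimate (Proposition~\ref{prop:key}) shows that the outcome does not depend on the route.

\section{Preliminaries and Main Results}

\subsection{Affine $\Lambda$-buildings}

Let $\Phi$ be a finite reduced root system, not necessarily crystallographic or irreducible, with Coxeter system $(W,S)$, simple roots $\alpha_s$ and coroots $\alpha^\vee$. Let $F$ be a subfield of $\R$ containing all numbers $\<\alpha,\beta^\vee\>$, and let $\Lambda\neq0$ be a totally ordered $F$-vector space. Put
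$$E=\mathrm{span}_F\,\Phi,\qquad E^\vee=\mathrm{span}_F\,\Phi^\vee,\qquad \A=E^\vee\otimes_F\Lambda,\qquad \Wa=W\ltimes\A .$$
There is a non-degenerate $W$-invariant pairing $\<\cdot,\cdot\>:E\times\A\to\Lambda$. We use the cones
$$E^+=\{\lambda\in E\mid \<\lambda,\alpha_s^\vee\>>0\mbox{ for all }s\},\qquad C=\{v\in\A\mid\<\alpha_s,v\>\geq0\mbox{ for all }s\},$$
and write $v\preceq v'$ if $v'-v$ is a combination of simple coroots with non-negative coefficients. The sum $\rho$ of the positive roots satisfies $\<\rho,\alpha_s^\vee\>=2$ and $w_0\rho=-\rho$, where $w_0$ is the longest element of $W$. A \emph{half-apartment} is a set $\{v\mid\<\alpha,v\>\geq\kappa\}$ with $\alpha\in\Phi$ and $\kappa\in\Lambda$. A \emph{sector} is a set $v+wC$ with $v\in\A$ and $w\in W$. We give $\A$ the metric $\dist(v,v')=\sum_{\alpha>0}|\<\alpha,v-v'\>|$. If $F=\Lambda=\R$, the Euclidean metric may be used instead.

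An \emph{affine $\Lambda$-building} \cite{Ben,BS} is a set $Y$ with a non-empty collection $\cF$ of injections $\A\to Y$, the \emph{charts}, subject to the axioms below. The images of charts are the \emph{apartments}, and sectors and half-apartments of $Y$ are defined through the charts.
\begin{itemize}
\item[(A1)] If $f\in\cF$ and $g\in\Wa$, then $f\circ g\in\cF$.
\item[(A2)] If $f,f'\in\cF$, then $f^{-1}(f'(\A))$ is a finite intersection of half-apartments, and on this set $f=f'\circ g$ for some $g\in\Wa$.
\item[(A3)] Every pair of points is contained in an apartment.
\item[(A4)] Every pair of sectors has a pair of subsectors contained in an apartment.
\item[(A5)] For every apartment $A$ and $x\in A$ there is a retraction $r:Y\to A$ with $r^{-1}(x)=\{x\}$ that does not increase distances. (Distances are measured in apartments.)
\item[(A6)] Three apartments that pairwise meet in half-apartments have a common point.
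\end{itemize}
An isomorphism is a bijection that carries one collection of charts onto the other. For $F=\Lambda=\R$ one obtains the $\R$-buildings of Tits; see \cite{Par,BS} for the comparison of the axiom systems.

Two sectors are \emph{parallel} if they share a subsector. The following facts are standard \cite{Ben,BS,Par}.
\begin{itemize}
\item[(B1)] The parallel classes are the chambers of a spherical building $\partial Y$ of type $(W,S)$, the \emph{building at infinity}. The map $A\mapsto\partial A$ is a bijection from the apartments of $Y$ to those of $\partial Y$.
\item[(B2)] For every $y\in Y$ and $c\in\partial Y$ there is an apartment $A$ with $y\in A$ and $c\in\partial A$.
\end{itemize}

\subsection{Spherical buildings}

Let $\Delta$ be a building of type $(W,S)$, viewed as a set of chambers with Weyl distance $\delta$. Panels are only required to have at least two chambers. To avoid confusion with $\Phi$ and $\A$, we call the roots of an apartment of $\Delta$ its \emph{halves}. We recall some facts from \cite{AB}.

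Two opposite chambers $c,d$ span a unique apartment, and every pair of adjacent chambers of that apartment occurs in a minimal gallery from $c$ to $d$. For each panel $P\ni c$ there is an opposite panel $Q\ni d$. The projections between $P$ and $Q$ are mutually inverse bijections, and a chamber of $Q$ is opposite every chamber of $P$ except its projection.

Suppose that a panel $P$ meets an apartment $\Sigma$ in $\{c,c'\}$, and let $e$ be a third chamber of $P$. There is a unique apartment $\Sigma(c,e)$ containing $e$ and the half of $\Sigma$ that contains $c$ but not $c'$. The apartments $\Sigma$, $\Sigma(c,e)$ and $\Sigma(c',e)$ pairwise meet in halves.

\subsection{Generalized polygons with valuation}

Let $\Gamma$ be a thick generalized $n$-gon, $n\geq3$. Following \cite{SVM1,SVM2}, a \emph{real valuation} on $\Gamma$ assigns a number $u(y,y')=u(y',y)\in[0,\infty]$ to any two elements incident with a common element, such that the following hold.
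\begin{itemize}
\item[(U1)] Every element is incident with some $y,y'$ for which $u(y,y')=0$.
\item[(U2)] $u(y,y')=\infty$ exactly when $y=y'$.
\item[(U3)] $u(y,y'')\geq\min(u(y,y'),u(y',y''))$ if $y,y',y''$ are incident with a common element.
\item[(U4)] There are positive weights $a_i$ such that every closed path $(x_0,\dots,x_{2n}=x_0)$ of the incidence graph satisfies
$$\sum_{i=1}^{n-1}a_iu(x_{i-1},x_{i+1})=\sum_{i=n+1}^{2n-1}a_iu(x_{i-1},x_{i+1}).$$
\end{itemize}
By \cite[Main Result 1]{SVM2} one may always take $a_i=|\sin(i\pi/n)|$, and we do so.

Two elements are \emph{residually opposite} if they are the ends of a path $(x_0,\dots,x_n)$ with all $u(x_{i-1},x_{i+1})=0$. The \emph{residue} of $u$ is obtained by identifying elements with the same set of residual opposites. Two classes are incident if they have incident representatives.

\subsection{Spherical buildings with valuation}

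Let $u$ be a symmetric $\Lambda$-valued function on the pairs of distinct adjacent chambers of $\Delta$, and put $u(c,c)=\infty$. For distinct $s$-adjacent chambers $c,d$ define
$$T_{cd}:\A\to\A,\qquad v\mapsto sv+u(c,d)\,\alpha_s^\vee .$$
This is the reflection in the wall $\<\alpha_s,v\>=u(c,d)$. We call $u$ a \emph{valuation} if it satisfies the following conditions.
\begin{itemize}
\item[(V1)] On each panel, $u$ is non-negative and takes the value $0$.
\item[(V2)] $u(c,e)\geq\min(u(c,d),u(d,e))$ for all $c,d,e$ in a panel.
\item[(V3)] If $(c_0,c_1,\dots,c_{2m}=c_0)$ runs once around an apartment of a residue of rank two, then $T_{c_0c_1}T_{c_1c_2}\cdots T_{c_{2m-1}c_{2m}}=1$.
\end{itemize}
In Section~\ref{sec:polygons} we check that these are the conditions (U1)--(U4) when $\Delta$ is a polygon. We call $u$ a \emph{prevaluation} if it satisfies (V3) and the four-point condition
\begin{itemize}
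\item[(V2$'$)] $u(c,d)+u(e,g)\geq\min\bigl(u(c,e)+u(d,g),\,u(c,g)+u(d,e)\bigr)$ for all $c,d,e,g$ in a panel.
\end{itemize}
Every valuation is a prevaluation. Indeed, let $m$ be the least value of $u$ on four distinct chambers of a panel. Then $u>m$ is an equivalence relation on them with at least two classes. If one class is a singleton, (V2$'$) reduces to (V2). Otherwise two of the three sums equal $2m$ and the third is larger.

A \emph{section} on a set of chambers is a map $b$ from that set to $\A$ such that $b(c)-b(d)\in\Lambda\alpha_s^\vee$ whenever $c,d$ are $s$-adjacent. For such $c,d$ put
$$u_b(c,d)=u(c,d)-\tfrac12\<\alpha_s,b(c)+b(d)\> .$$
If $c\neq d$, then
\begin{equation}\label{eq:step}
T_{cd}\,b(d)-b(c)=u_b(c,d)\,\alpha_s^\vee .
\end{equation}
So the reflections belonging to $u_b$ are $v\mapsto T_{cd}(v+b(d))-b(c)$. It follows that (V3), like (V2$'$), is unchanged when $u$ is replaced by $u_b$. For a section $b$ on $\Delta$ we call $u$ and $u_b$ \emph{equivalent}.

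Given a prevaluation $u$, define
$$X(u)=\{\,b\mid b\mbox{ is a section on }\Delta\mbox{ and }u_b\mbox{ is a valuation}\,\}.$$
An apartment $\Sigma$ of $\Delta$ is \emph{non-folded} for $b$ if $u_b$ vanishes on all pairs of distinct adjacent chambers of $\Sigma$. Let $A(\Sigma)$ be the set of those $b\in X(u)$ for which $\Sigma$ is non-folded.

\subsection{Main Results}

\begin{Theorem}\label{MR1}
Let $u$ be a prevaluation on a spherical building $\Delta$. For every apartment $\Sigma$ and chamber $c\in\Sigma$, the map $A(\Sigma)\to\A$, $b\mapsto b(c)$, is a bijection. The inverses $f_{\Sigma,c}$ of these maps, composed with the elements of $\Wa$, are the charts of an affine $\Lambda$-building on $X(u)$ whose building at infinity is $\Delta$.
\end{Theorem}

\begin{Theorem}\label{MR2}
Consider affine $\Lambda$-buildings with building at infinity $\Delta$, up to isomorphisms inducing the identity on $\Delta$. The map $u\mapsto(X(u),0)$ is a bijection from the valuations on $\Delta$ to the classes of such buildings with a base point. The map $u\mapsto X(u)$ induces a bijection from the equivalence classes of prevaluations to the classes of such buildings.
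\end{Theorem}

\begin{Theorem}\label{MR3}
Let $n\geq3$ and let $(\Gamma,u)$ be a generalized $n$-gon with real valuation. There is a two-dimensional $\R$-building $Y$ with a point $o$ such that $\Gamma$ is the polygon at infinity of $Y$, and $u(y,y')$ is the length of the common part of the rays from $o$ to $y$ and $y'$. The pair $(Y,o)$ is unique up to isomorphism. The residue of $u$ is isomorphic to the residue of $Y$ at $o$, and hence is a weak generalized $n$-gon.
\end{Theorem}

\begin{remark}\rm
If $\Delta$ is thick, then $u_b$ determines $b$, because three chambers $c,d,e$ of an $s$-panel determine $\<\alpha_s,b(c)\>$. In that case $X(u)$ is simply the set of valuations equivalent to $u$.
\end{remark}

\section{Proof of the first main result}

Throughout this section $u$ is a prevaluation on $\Delta$ and $X=X(u)$. At this stage we do not even know that $X$ is non-empty.

\subsection{Transport along galleries}

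For a minimal gallery $(c=c_0,\dots,c_k=d)$ of type $(s_1,\dots,s_k)$ put
$$T_{cd}=T_{c_0c_1}\cdots T_{c_{k-1}c_k}\in\Wa .$$
Two minimal galleries with the same ends differ by braid moves, each of which exchanges the two halves of an apartment in a residue of rank two. By (V3), $T_{cd}$ is therefore well defined. Its linear part is $\delta(c,d)$ and its inverse is $T_{dc}$. By the Coxeter presentation of $W$, we have $T_{cd}T_{de}=T_{ce}$ whenever $c,d,e$ lie in one apartment. For a section $b$, repeated use of (\ref{eq:step}) gives
\begin{equation}\label{eq:gallery}
T_{cd}\,b(d)-b(c)=\sum_{i=1}^k u_b(c_{i-1},c_i)\,\beta_i^\vee,\qquad \beta_i=s_1\cdots s_{i-1}\alpha_{s_i},
\end{equation}
and all the roots $\beta_i$ are positive.

A \emph{marking} of an apartment $\Sigma$ is a map $p:\Sigma\to\A$ with $p(c)=T_{cd}\,p(d)$ for all $c,d\in\Sigma$. Equivalently, it is a section on $\Sigma$ for which $\Sigma$ is non-folded. The value of a marking at one chamber can be chosen freely and determines the marking.

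\begin{lemma}\label{lemma:basic}
Let $b\in X$.
\begin{itemize}
\item[{\rm(a)}] We have $b(c)\preceq T_{cd}\,b(d)$ for all $c,d$. For opposite $c,d$ the following are equivalent: equality holds; $u_b$ vanishes along some minimal gallery from $c$ to $d$; the apartment spanned by $c$ and $d$ is non-folded for $b$.
\item[{\rm(b)}] Every chamber, and every adjacent pair on which $u_b$ vanishes, lies in an apartment that is non-folded for $b$.
\end{itemize}
\end{lemma}
\proof
Part (a) follows from (\ref{eq:gallery}), applied to all minimal galleries from $c$ to $d$. By (V1) and (V2), each panel through a chamber $e$ contains a chamber $e'$ with $u_b(e,e')=0$. So we can follow any reduced word for $w_0$ by a gallery along which $u_b$ vanishes, starting with the given chamber or pair. Now (b) follows from (a).
\qed

\subsection{Local points}

Let $P$ be an $s$-panel. A \emph{local point} on $P$ is a section $q$ on $P$ such that $u_q$ satisfies (V1) and (V2) on $P$. Thus $X$ consists of the maps $\Delta\to\A$ that restrict to a local point on every panel.

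For distinct $c,c',e\in P$ put $\kappa(c,c',e)=u(c,e)+u(c,c')-u(c',e)$. Directly from the definition of $u_q$, every section $q$ on $P$ with $u_q(c,c')=0$ satisfies
\begin{equation}\label{eq:kappa}
u_q(c,e)-u_q(c',e)=\kappa(c,c',e)-\<\alpha_s,q(c)\> .
\end{equation}

\begin{lemma}\label{lemma:local}
A section $p$ on $\{c,c'\}\subseteq P$ with $u_p(c,c')=0$ extends to a unique local point $q$ on $P$. Among the sections extending $p$, it is characterized by
\begin{equation}\label{eq:min}
\min\bigl(u_q(c,e),u_q(c',e)\bigr)=0\quad\mbox{for all }e\in P .
\end{equation}
\end{lemma}
\proof
Conditions (V1) and (V2) force (\ref{eq:min}), and exactly one section extending $p$ satisfies (\ref{eq:min}). For this section, (V2$'$) applied to $d,e,c,c'$ gives $u_q(d,e)\geq0$ for all $d,e\in P$. Given $d,e,g\in P$, choose $c''\in\{c,c'\}$ with $u_q(e,c'')=0$. Then (V2$'$) gives
$$u_q(d,g)\geq\min\bigl(u_q(d,e)+u_q(g,c''),\,u_q(e,g)+u_q(d,c'')\bigr)\geq\min\bigl(u_q(d,e),u_q(e,g)\bigr),$$
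which is (V2).
\qed

\begin{lemma}\label{lemma:compare}
Let $q,q'$ be local points on $P$ with $u_{q'}(c,c')=0$. For each $e\in P$ there is $c''\in\{c,c'\}$ such that $q(c'')-q'(c'')\preceq q(e)-q'(e)$.
\end{lemma}
\proof
Put $h=\frac12\<\alpha_s,q-q'\>$. Choose $e'\in P$ with $u_q(e,e')=0$, and then $c''\in\{c,c'\}$ with $u_{q'}(e',c'')=0$. We have
$$h(e)+h(e')=u_{q'}(e,e')\geq0,\qquad h(e')+h(c'')=-u_q(e',c'')\leq0 .$$
Hence $h(e)\geq h(c'')$. The two vectors in the statement differ by $(h(e)-h(c''))\alpha_s^\vee$.
\qed

\subsection{The concavity estimate}

Let $(\Sigma',p')$ be a marked apartment and $P$ a panel meeting $\Sigma'$ in $\{c,c'\}$. Let $q'$ be the local point on $P$ that agrees with $p'$ at $c$ and $c'$. Suppose that $e\in P\setminus\{c,c'\}$ satisfies $u_{q'}(c,e)=0$. Put $\Sigma''=\Sigma'(c,e)$, and let $p''$ be the marking of $\Sigma''$ with $p''(c)=p'(c)$. We say that $(\Sigma'',p'')$ arises from $(\Sigma',p')$ by a \emph{move}. The two markings agree on the half $\Sigma'\cap\Sigma''$, and $p''(e)=q'(e)$ by (\ref{eq:step}). In particular $p''$ determines the same local point $q'$, so every move can be reversed.

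We want to show that a sequence of moves never assigns two different values to one chamber. Fix a marked apartment $(\Sigma,p)$. For each chamber $c$ of $\Delta$ consider the finite non-empty set
$$D(c)=\{\,T_{cd}\,p(d)\mid d\in\Sigma\mbox{ is opposite }c\,\}.$$
Note that $D(c)=\{p(c)\}$ for $c\in\Sigma$.

\begin{lemma}\label{lemma:D}
Let $P$ be an $s$-panel, $c\in P$ and $v\in D(c)$. There is a local point $q$ on $P$ such that $q(e)\in D(e)$ for all $e\in P$, and $v-q(c)$ is a non-negative multiple of $\alpha_s^\vee$.
\end{lemma}
\proof
Write $v=T_{cd_1}p(d_1)$ with $d_1\in\Sigma$ opposite $c$. The panel through $d_1$ opposite $P$ meets $\Sigma$ in $\{d_1,d_2\}$. Let $e_i$ be the projection of $d_i$ on $P$. The chambers $d_1$ and $e_2$ are opposite, and the apartment they span contains $d_2$ and $e_1$. Give it the marking with value $p(d_1)$ at $d_1$; this marking has value $p(d_2)$ at $d_2$. Let $q$ be the local point on $P$ that agrees with it at $e_1$ and $e_2$. Every $e\in P\setminus\{e_i\}$ is opposite $d_i$, and
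$$T_{ed_i}\,p(d_i)=T_{ee_i}T_{e_id_i}\,p(d_i)=T_{ee_i}\,q(e_i)=q(e)+u_q(e,e_i)\,\alpha_s^\vee .$$
Taking $e=c$ and $i=1$ gives the second assertion. For the first, use (\ref{eq:min}) to choose $i$ with $u_q(e,e_i)=0$.
\qed

Call a vector $a\in\A$ \emph{admissible at $c$} if $\<\lambda,v-a\>\geq0$ for all $v\in D(c)$ and $\lambda\in E^+$. Call a marked apartment $(\Sigma',p')$ \emph{admissible} if $p'(c)$ is admissible at $c$ for every $c\in\Sigma'$. Clearly $(\Sigma,p)$ is admissible.

\begin{prop}\label{prop:key}
Moves preserve admissibility.
\end{prop}
\proof
We keep the notation from the definition of a move, and assume that $(\Sigma',p')$ is admissible. The values of $p''$ are then admissible on the half $H=\Sigma'\cap\Sigma''$.

\emph{Step 1: $p''(e)$ is admissible at $e$.} Let $v\in D(e)$, and let $q$ be the local point on $P$ that Lemma~\ref{lemma:D} provides for $e$ and $v$. By Lemma~\ref{lemma:compare} there is $c''\in\{c,c'\}$ with
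$$v-p''(e)\succeq q(e)-q'(e)\succeq q(c'')-p'(c'').$$
Since $q(c'')\in D(c'')$, the right hand side pairs non-negatively with $E^+$.

\emph{Step 2: behaviour across a wall.} Label the chambers of $\Sigma''$ as $c_w$, $w\in W$, so that $c_w$ and $c_{ws}$ are $s$-adjacent, and let $c_w$ correspond to the open cone $wE^+$. For $\xi\in E$ put
$$G_w(\xi)=\min_{v\in D(c_w)}\<w^{-1}\xi,\,v-p''(c_w)\> .$$
As a minimum of linear functions, $G_w:E\to\Lambda$ is concave. We must show that $G_w\geq0$ on $wE^+$, and we know this if $c_w\in H\cup\{e\}$.

Let $\xi_0$ lie on the common face of $wE^+$ and $wsE^+$, so that $\<w^{-1}\xi_0,\alpha_s^\vee\>=0$. Choose $v\in D(c_w)$ attaining the minimum $G_w(\xi_0)$, and apply Lemma~\ref{lemma:D} to $v$ and the $s$-panel of $c_w$. With the resulting local point $q$, define the linear function
$$L(\xi)=\<w^{-1}\xi,\,q(c_w)-p''(c_w)\> .$$
Then $G_w\leq L$ because $q(c_w)\in D(c_w)$, and $G_w(\xi_0)=L(\xi_0)$ because $v-q(c_w)\in\Lambda\alpha_s^\vee$. Applying (\ref{eq:step}) to $q$ and to $p''$ and subtracting, we get
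$$s\bigl(q(c_{ws})-p''(c_{ws})\bigr)=q(c_w)-p''(c_w)+u_q(c_w,c_{ws})\,\alpha_s^\vee .$$
Now $q(c_{ws})\in D(c_{ws})$ and $u_q\geq0$. So on the closure of $wsE^+$ we have
$$G_{ws}(\xi)\leq L(\xi)+\<w^{-1}\xi,\alpha_s^\vee\>\,u_q(c_w,c_{ws})\leq L(\xi).$$
In particular $G_{ws}(\xi_0)\leq G_w(\xi_0)$, and by symmetry these values are equal. Thus the two functions agree at $\xi_0$, and on their respective closed cones they lie below one linear function that touches them at $\xi_0$.

\emph{Step 3: the other chambers.} Let $\gamma$ be the root such that the cones of $H$ are those on which $\<\cdot,\gamma^\vee\><0$. Let $\xi\in wE^+$ with $c_w\notin H$. Choose $\eta$ in the open cone of $e$ with $\<\eta,\gamma^\vee\>>\<\xi,\gamma^\vee\>$. We may take $\eta$ outside the finitely many proper subspaces $F\xi+Z$, where $Z$ is the intersection of two distinct reflecting hyperplanes. Then the line
$$\xi(t)=\eta+t(\xi-\eta),\qquad t\in F,$$
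crosses the reflecting hyperplanes one at a time. For some large $t_1>1$, the point $\xi(t_1)$ lies in an open cone of $H$.

Put $g(t)=G_{w'}(\xi(t))$ when $\xi(t)$ lies in the closure of $w'E^+$. By Step~2 this is well defined. The function $g$ is concave on each of finitely many consecutive closed intervals covering $[0,t_1]$. At a common end point of two intervals, the affine majorant of Step~2 shows that the difference quotients on the left are at least those on the right. So the difference quotients of $g$ are non-increasing throughout, that is, $g$ is concave on $[0,t_1]$. Since $g(0)\geq0$ and $g(t_1)\geq0$, we conclude that $G_w(\xi)=g(1)\geq0$.
\qed

\begin{remark}\rm
Step~2 was suggested by the quadratic identity for generalized minors of Fomin and Zelevinsky \cite{FZ}. That identity has no meaning in a general building, but the inequality it would imply for valuations survives, because of (V2$'$).
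\end{remark}

\subsection{Apartments}

\begin{prop}\label{prop:extend}
The marking $p$ of $\Sigma$ extends to a unique $b\in X$. For each chamber $c$, the vector $b(c)$ is the least element of $D(c)$ with respect to $\preceq$.
\end{prop}
\proof
Let $\mathcal{M}$ be the set of marked apartments obtained from $(\Sigma,p)$ by finitely many moves. Suppose that two members $(\Sigma_1,p_1)$ and $(\Sigma_2,p_2)$ share a chamber $c$. They are connected by moves, so Proposition~\ref{prop:key} applies with $(\Sigma_1,p_1)$ in the role of $(\Sigma,p)$. It gives $\<\lambda,p_1(c)-p_2(c)\>\geq0$ for all $\lambda\in E^+$. By symmetry equality holds, and since $E^+$ spans $E$ we get $p_1(c)=p_2(c)$.

So the markings in $\mathcal{M}$ fit together to a map $b$ on the union of their apartments. Suppose that a panel $P$ meets a member of $\mathcal{M}$, and let $q'$ be the local point on $P$ determined by that member. By (\ref{eq:min}), each further chamber $e\in P$ is reached by one move, and $b(e)=q'(e)$. As $\Delta$ is connected, $b$ is defined everywhere and restricts to a local point on every panel. Hence $b\in X$.

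Now let $b\in X$ be any extension of $p$. By Lemma~\ref{lemma:basic}, $b(c)$ is a lower bound for $D(c)$. It remains to show that $b(c)\in D(c)$. This holds on $\Sigma$, so it suffices to pass from a chamber $c$ to the chambers of an $s$-panel $P\ni c$. Apply Lemma~\ref{lemma:D} with $v=b(c)$. Then $b(e)\preceq q(e)$ for all $e\in P$, and $q(c)\preceq b(c)$. So $q(c)=b(c)$, and $q(e)=b(e)+h(e)\alpha_s^\vee$ with $h(e)\geq0$. Given $e$, choose $e'\in P$ with $u_b(e,e')=0$. Then $0\leq u_q(e,e')=-h(e)-h(e')$, whence $b(e)=q(e)\in D(e)$.
\qed

This proves the first assertion of Main Result~\ref{MR1}. Let $\cF$ consist of all maps $f_{\Sigma,c}\circ g$ with $g\in\Wa$. Then (A1) holds, and
\begin{equation}\label{eq:charts}
f_{\Sigma,d}=f_{\Sigma,c}\circ T_{cd}\qquad(c,d\in\Sigma).
\end{equation}

\subsection{Convexity}

\begin{lemma}\label{lemma:half}
Let the $s$-panel $P$ meet $\Sigma$ in $\{c,c'\}$, let $e$ be a third chamber of $P$, and put $\kappa=\kappa(c,c',e)$. For $b\in A(\Sigma)$ we have
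\begin{align*}
b\in A(\Sigma(c,e))&\iff u_b(c,e)=0\iff\<\alpha_s,b(c)\>\geq\kappa,\\
b\in A(\Sigma(c',e))&\iff u_b(c',e)=0\iff\<\alpha_s,b(c)\>\leq\kappa .
\end{align*}
\end{lemma}
\proof
In $\Sigma(c,e)$ there is a minimal gallery from $e$ to its opposite chamber that starts with $(e,c)$ and then stays in $\Sigma$. So the first equivalence follows from Lemma~\ref{lemma:basic}(a), and likewise for $c'$. The other two follow from (\ref{eq:kappa}) and (\ref{eq:min}).
\qed

\begin{lemma}\label{lemma:common}
If $c\in\Sigma\cap\Sigma'$, then $\{b(c)\mid b\in A(\Sigma)\cap A(\Sigma')\}$ is a finite intersection of half-apartments $\{v\mid\<\beta,v\>\geq\kappa\}$ with $\beta$ a positive root. The charts $f_{\Sigma,c}$ and $f_{\Sigma',c}$ agree on this set.
\end{lemma}
\proof
Let $(c=c_0,\dots,c_N)$ be a minimal gallery in $\Sigma'$ from $c$ to its opposite chamber, with $s_i$ and $\beta_i$ as in (\ref{eq:gallery}). Put $\Sigma_0=\Sigma$. Put $\Sigma_i=\Sigma_{i-1}$ if $c_i\in\Sigma_{i-1}$, and $\Sigma_i=\Sigma_{i-1}(c_{i-1},c_i)$ otherwise. The chambers $c_0,\dots,c_{i-1}$ all project to $c_{i-1}$ on the $s_i$-panel of $c_i$, so they lie in the half that is kept. Thus $\Sigma_i$ contains $c_0,\dots,c_i$, and $\Sigma_N=\Sigma'$.

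By Lemma~\ref{lemma:half}, a point $b\in A(\Sigma_{i-1})$ lies in $A(\Sigma_i)$ if and only if $u_b(c_{i-1},c_i)=0$. Hence $A(\Sigma)\cap A(\Sigma')=\bigcap_iA(\Sigma_i)$. By the same lemma, the $i$-th condition is either vacuous or a lower bound on $\<\alpha_{s_i},T_{c_{i-1}c}\,b(c)\>$, that is, on $\<\beta_i,b(c)\>$. The last assertion holds because both charts are inverse to $b\mapsto b(c)$.
\qed

For opposite chambers $c,d$ put $\tau(c,d)=\<\rho,T_{cd}(0)\>$. Since $w_0\rho=-\rho$, this is symmetric in $c$ and $d$, and for $b\in X$ we have
$$\tau_b(c,d):=\<\rho,T_{cd}\,b(d)-b(c)\>=\tau(c,d)-\<\rho,b(c)+b(d)\> .$$
By Lemma~\ref{lemma:basic}, $\tau_b(c,d)\geq0$, with equality exactly when the apartment spanned by $c$ and $d$ is non-folded for $b$. Proposition~\ref{prop:extend} shows that
\begin{equation}\label{eq:opp}
\mbox{for all $b\in A(\Sigma)$ and $c\in\Delta$, some $d\in\Sigma$ opposite $c$ has $\tau_b(c,d)=0$.}
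\end{equation}

\begin{lemma}
Axiom {\rm(A2)} holds.
\end{lemma}
\proof
Suppose that $I=A(\Sigma)\cap A(\Sigma')$ is non-empty, and identify $A(\Sigma)$ with $\A$ by a chart. For a chamber $c$, the function $\phi_c(b)=\<\rho,b(c)\>$ on $A(\Sigma)$ is the minimum of the affine functions $\ell_{c,d}(b)=\<\rho,T_{cd}\,b(d)\>$, where $d\in\Sigma$ is opposite $c$. In particular it is concave. Fix opposite chambers $c,c'$ of $\Sigma'$. Then $\phi_c+\phi_{c'}\leq\tau(c,c')$, with equality exactly on $I$.

We claim that $\phi_c=\ell_{c,d}$ on all of $I$ for a single $d$. Otherwise choose, for each $d$, a point $b_d\in I$ with $\phi_c(b_d)<\ell_{c,d}(b_d)$, and let $\bar b$ be the average of these points. Every $\ell_{c,d}(\bar b)$, and hence $\phi_c(\bar b)$, is strictly larger than the average of $\phi_c$ over the chosen points. Since $\phi_{c'}$ is concave, we get $\phi_c(\bar b)+\phi_{c'}(\bar b)>\tau(c,c')$, a contradiction.

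For such a $d$, let $\Sigma''$ be the apartment spanned by $c$ and $d$. Then $I\subseteq A(\Sigma'')$, so $I$ is the intersection of $A(\Sigma)\cap A(\Sigma'')$ and $A(\Sigma'')\cap A(\Sigma')$. Lemma~\ref{lemma:common} applies to both pairs of apartments, and together with (\ref{eq:charts}) it gives (A2).
\qed

\subsection{Sectors and the building at infinity}

By (\ref{eq:charts}), every sector of $X$ has the form $f_{\Sigma,c}(v+C)$. We say that it has \emph{direction} $c$. By Lemma~\ref{lemma:common} it has a subsector in $A(\Sigma')$ for every $\Sigma'\ni c$. Since any two chambers lie in a common apartment, (A4) follows.

It also follows that two sectors of the same direction are parallel. Sectors of different directions have subsectors of different directions in one apartment, so they are not parallel. Thus the parallel classes correspond bijectively to the chambers of $\Delta$. As $T_{cd}$ has linear part $\delta(c,d)$, this bijection identifies $\partial A(\Sigma)$ with $\Sigma$ and preserves the Weyl distance. So the building at infinity will be $\Delta$.

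For $x\in X$ and $c\in\Delta$, use Lemma~\ref{lemma:basic}(b) to choose $\Sigma\ni c$ with $x\in A(\Sigma)$, and put $S(x,c)=f_{\Sigma,c}(x(c)+C)$. This sector does not depend on $\Sigma$, because the set in Lemma~\ref{lemma:common} is stable under adding $C$.

\subsection{Existence of apartments containing two points}

The following argument is modelled on the way Goldman and Iwahori \cite{GI} diagonalize two norms simultaneously, by maximizing their ratio.

\begin{lemma}\label{lemma:two}
Let $x\in X$ and $y\in A(\Sigma)$. Then $y\in S(x,d)$ for some $d\in\Sigma$. In particular {\rm(A3)} holds.
\end{lemma}
\proof
Put $M(c)=\<\rho,y(c)-x(c)\>$, so that $\tau_x(c,e)-\tau_y(c,e)=M(c)+M(e)$ for opposite $c,e$. Choose $d\in\Sigma$ maximizing $M$ on $\Sigma$.

Let $c$ be any chamber. By Lemma~\ref{lemma:basic}(b) there is $e$ with $\tau_x(c,e)=0$, and by (\ref{eq:opp}) there is $d'\in\Sigma$ with $\tau_y(d',e)=0$. Then $M(d')+M(e)=\tau_x(d',e)\geq0$, and therefore
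$$0\leq\tau_y(c,e)=-M(c)-M(e)\leq M(d')-M(c)\leq M(d)-M(c).$$
So $d$ maximizes $M$ on all of $\Delta$. Taking $c=d$, we find an apartment through $d$ that is non-folded for both $x$ and $y$. Put $v=y(d)-x(d)$. At the $s$-neighbour of $d$ in this apartment, $M$ takes the value $\<\rho,sv\>=M(d)-2\<\alpha_s,v\>$. By maximality $v\in C$, that is, $y\in S(x,d)$. Finally, every $y\in X$ lies in some $A(\Sigma)$ by Lemma~\ref{lemma:basic}(b).
\qed

\subsection{The remaining axioms}

For (A6), suppose that $A(\Sigma_1)$, $A(\Sigma_2)$ and $A(\Sigma_3)$ pairwise meet in half-apartments. The chambers of $\Sigma_i\cap\Sigma_j$ are the directions of the sectors in $A(\Sigma_i)\cap A(\Sigma_j)$, so the $\Sigma_i$ pairwise meet in halves. If all three share a chamber, then the $A(\Sigma_i)$ share a sector by Lemma~\ref{lemma:common}. Otherwise each $\Sigma_i$ is the disjoint union of its intersections with the other two. Choose adjacent chambers $c\in\Sigma_1\cap\Sigma_2$ and $c'\in\Sigma_1\cap\Sigma_3$, and let $e$ be the second chamber of $\Sigma_2$ in their panel. Then $e\in\Sigma_3$, so $\Sigma_2=\Sigma_1(c,e)$ and $\Sigma_3=\Sigma_1(c',e)$. Lemma~\ref{lemma:half} now provides a wall of common points.

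For (A5) we use the usual retraction centred at a germ, as in \cite{Par,BS}. Let $x\in A=A(\Sigma)$ and $c\in\Sigma$, and put $f(v)=f_{\Sigma,c}(x(c)+v)$. Call an apartment of $X$ \emph{good} if it contains $f(C_\varepsilon)$ for some $\varepsilon>0$, where $C_\varepsilon=\{v\in C\mid\<\rho,v\><\varepsilon\}$.

Every chamber $d$ lies in an apartment $\Sigma_d$ with $A(\Sigma_d)$ good. To see this, proceed along a gallery from $c$ to $d$. If the next chamber is not in the current apartment, Lemma~\ref{lemma:half} splits the current good apartment into two opposite half-apartments, each of which lies in some $A(\Sigma')$ with $\Sigma'$ containing that chamber. One of the two contains $f(C_\varepsilon)$ for small $\varepsilon$, as required. Since $A(\Sigma_d)\supseteq S(x,d)$, Lemma~\ref{lemma:two} shows that every apartment of $X$ is covered by finitely many good ones.

Only the identity of $\Wa$ fixes a set $C_\varepsilon$ pointwise. By (A2), each good apartment $B$ therefore has a unique chart $f_B$ agreeing with $f$ on some $C_\varepsilon$, and the maps $f\circ f_B^{-1}$ agree on overlaps. They define a retraction $r:X\to A$ that is isometric on good apartments. All of these contain $x$, so $r^{-1}(x)=\{x\}$.

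It remains to show that $\dist(r(y),r(y'))\leq\dist(y,y')$. Work in a chart containing $y$ and $y'$. Suppose first that they are the ends of a segment $\{y+\omega\otimes t\mid 0\leq t\leq t_1\}$ with $\omega\in E^\vee$. By (A2), a good apartment meets this segment in a closed interval or not at all. So the segment splits into finitely many pieces on which $r$ is isometric, and the triangle inequality in $A$ gives the claim. If $F=\Lambda=\R$, every pair is of this form, so the Euclidean metric is covered. In general choose the chart with $y'-y\in C$, and expand $y'-y$ in the basis of $E^\vee$ dual to the simple roots. This joins $y$ to $y'$ by segments of the above form, whose lengths add up to $\<\rho,y'-y\>=\dist(y,y')$.

This completes the proof of Main Result~\ref{MR1}.

\section{Proof of the second main result}

Let $Y$ be an affine $\Lambda$-building with $\partial Y=\Delta$, and let $o\in Y$. We construct a valuation $u$ and an isomorphism $(Y,o)\to(X(u),0)$. For two-dimensional $\R$-buildings, the existence of the valuation is the main result of \cite{SVM1}.

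\subsection{Coordinates}

For $c\in\Delta$, use (B2) to choose a chart $f_c$ with $f_c(0)=o$ and $f_c(C)$ in the class $c$. By (A2), two such charts agree on a translate of $C$. Each apartment $A$ with $c\in\partial A$ has a unique chart that agrees with $f_c$ on a translate of $C$, and by (A2) the inverses of these charts agree on overlaps. By (B2) they define a map on all of $Y$, which we write as $y\mapsto\hat y(c)\in\A$. Note that $\hat o=0$.

Let $c,d$ be distinct $s$-adjacent chambers. On an apartment $A$ with $c,d\in\partial A$ we have $\hat y(c)=T_{cd}\,\hat y(d)$ for some $T_{cd}\in\Wa$ with linear part $s$. Two such apartments share a sector, so $T_{cd}$ does not depend on $A$.

\begin{lemma}\label{lemma:tripod}
Let the $s$-panel $P$ meet $\Sigma=\partial A$ in $\{c,c'\}$, and let $e$ be a third chamber of $P$. Let $A_1$ and $A_2$ be the apartments with boundaries $\Sigma(c,e)$ and $\Sigma(c',e)$. Then there are $\kappa_1\leq\kappa_2$ such that
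$$A\cap A_1=\{y\in A\mid\<\alpha_s,\hat y(c)\>\geq\kappa_1\},\qquad A\cap A_2=\{y\in A\mid\<\alpha_s,\hat y(c)\>\leq\kappa_2\}.$$
\end{lemma}
\proof
Consider two apartments whose boundaries meet in a half. Their intersection contains a sector for each chamber of that half. So the half-apartments that cut it out according to (A2) are nested, and the intersection is a half-apartment. This applies to any two of $A,A_1,A_2$, and (A6) gives $\kappa_1\leq\kappa_2$.
\qed

\subsection{The valuation}

Let $P$ be an $s$-panel and $y\in Y$. Say that distinct $c,d\in P$ are \emph{linked at $y$} if some apartment through $y$ has both in its boundary. By (B2) and Lemma~\ref{lemma:tripod}, the pairs linked at $y$ form a connected graph on $P$. The lemma also shows that any three distinct chambers of $P$ are pairwise linked at some point.

Compute modulo $\Lambda\alpha_s^\vee$, where $s$ acts trivially. If $c,d$ are linked at $y$, then $T_{cd}(0)\equiv\hat y(c)-\hat y(d)$. Hence $T_{cd}(0)+T_{de}(0)\equiv T_{ce}(0)$ for all distinct $c,d,e\in P$. Since $T_{cd}(0)=0$ for the pairs linked at $o$, connectedness gives $T_{cd}(0)\equiv0$ for all pairs. So we can define $u$ by
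$$T_{cd}(0)=u(c,d)\,\alpha_s^\vee .$$
Then $T_{cd}$ is a reflection with inverse $T_{dc}$, so $u$ is symmetric. Connectedness at an arbitrary point $y$ shows that $\hat y$ is a section. By (\ref{eq:step}), $u_{\hat y}$ vanishes on the pairs linked at $y$. Condition (V3) holds because an apartment of a residue is contained in an apartment of $\Delta$.

In the situation of Lemma~\ref{lemma:tripod}, both $u_{\hat y}(c,e)$ and $u_{\hat y}(c',e)$ vanish for $y\in A\cap A_1\cap A_2$. Identity (\ref{eq:kappa}), which is valid for any symmetric $u$, forces $\kappa_1=\kappa_2=\kappa(c,c',e)$. Using it once more we obtain
\begin{equation}\label{eq:min2}
\min\bigl(u_{\hat y}(c,e),u_{\hat y}(c',e)\bigr)=0\quad\mbox{for all }y\in A .
\end{equation}
Now let $c,d,e,g\in P$ be distinct, and choose $y$ at which $c,d,e$ are pairwise linked. For $u_{\hat y}$, the three sums in (V2$'$) are $u_{\hat y}(e,g)$, $u_{\hat y}(d,g)$ and $u_{\hat y}(c,g)$. By (\ref{eq:min2}) any two of them have minimum $0$. So (V2$'$) holds on these four chambers for $u_{\hat y}$, and hence for $u$. It is automatic when two of the chambers coincide.

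Thus $u$ is a prevaluation. By (B2), (\ref{eq:min2}) and Lemma~\ref{lemma:local}, every $\hat y$ lies in $X(u)$. Taking $y=o$ shows that $u$ is a valuation.

\subsection{The two bijections}

Let $c\in\partial A$. The map $y\mapsto\hat y$ sends $A$ into $A(\partial A)$, and evaluation at $c$ identifies both sets with $\A$. So it carries the charts of $A$ to those of $A(\partial A)$. It is injective by (A3), and surjective by (B1) and Lemma~\ref{lemma:basic}(b). It is therefore an isomorphism $(Y,o)\to(X(u),0)$ inducing the identity on $\Delta$.

The valuation $u$ depends only on the isomorphism class of $(Y,o)$. If $(Y,o)=(X(u'),0)$ for a valuation $u'$, then $\hat b=b$ by Lemma~\ref{lemma:common}, so $u=u'$. This proves the first bijection.

For a prevaluation $u$ and a section $b$, subtracting $b$ is an isomorphism $X(u)\to X(u_b)$. Conversely, suppose that an isomorphism $X(u)\to X(u')$ induces the identity on $\Delta$ and sends $b$ to $b'$. Then $(X(u_b),0)$ and $(X(u'_{b'}),0)$ are isomorphic, so $u_b=u'_{b'}$ by the first bijection. This proves the second.

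\section{Proof of the third main result}\label{sec:polygons}

Take $F=\Lambda=\R$, and let $\Phi$ consist of $2n$ equally spaced unit vectors in the Euclidean plane. Let $\Delta$ be the building of flags of $\Gamma$. A function $u$ as in (U1)--(U4) can be read as a function on adjacent flags, by $u(\{x,y\},\{x,y'\})=u(y,y')$.

\begin{lemma}
The real valuations on $\Gamma$ are exactly the valuations on $\Delta$.
\end{lemma}
\proof
Conditions (U1)--(U3) correspond to (V1) and (V2). For a closed path that is not an ordinary $n$-gon, the two sides of (U4) are identical or both infinite. So let $(x_0,\dots,x_{2n}=x_0)$ be an ordinary $n$-gon, and put $u_i=u(x_{i-1},x_{i+1})$.

There are two minimal galleries from $\{x_0,x_1\}$ to $\{x_n,x_{n+1}\}$. The products of reflections along them have the same linear part, so (V3) says that they have the same value at $0$. Represent $x_i$ by the unit vector $\xi_i$ at angle $i\pi/n$, with $\xi_0$ and $\xi_1$ spanning $C$. Let $\gamma_i$ be the positive root perpendicular to $\xi_i$. By (\ref{eq:gallery}) with $b=0$, condition (V3) reads
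$$\sum_{i=1}^{n}u_i\gamma_i=\sum_{i=n+1}^{2n}u_i\gamma_i .$$
The inner products of $\gamma_i$ with $\xi_0$ and $\xi_1$ are $|\sin(i\pi/n)|$ and $|\sin((i-1)\pi/n)|$. So this vector equation is equivalent to (U4) for the two paths starting at $x_0$ and at $x_1$.
\qed

\begin{lemma}
Let $u$ be a valuation on $\Delta$, and let $y\neq y'$ be incident with $x$. In $X(u)$, the rays from $0$ to $y$ and $y'$ share a segment of length $u(y,y')/\sin(\pi/n)$.
\end{lemma}
\proof
Let the flags $c=\{x,y\}$ and $e=\{x,y'\}$ be $s$-adjacent. If $u(c,e)=0$, then by Lemma~\ref{lemma:basic}(b) the two rays lie in one apartment, and they meet only in $0$.

Otherwise choose $\Sigma\ni c$ non-folded for $0$, and let $c'$ be the $s$-neighbour of $c$ in $\Sigma$. Then $u(c,c')=u(c',e)=0$. Put $\Sigma'=\Sigma(c',e)$. By Lemma~\ref{lemma:half},
$$A(\Sigma)\cap A(\Sigma')=\{b\in A(\Sigma)\mid\<\alpha_s,b(c)\>\leq u(c,e)\},$$
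and on this set $b(c)=s\,b(c')=b(e)$. The two rays are $t\mapsto f_{\Sigma,c}(t\xi)$ and $t\mapsto f_{\Sigma',e}(t\xi)$, where $\xi$ is the unit vector on the side of $C$ that $s$ does not fix. As $\<\alpha_s,\xi\>=\sin(\pi/n)$, they coincide exactly for $t\sin(\pi/n)\leq u(c,e)$.
\qed

By these lemmas and Main Result~\ref{MR1}, the building $Y=X(\sin(\pi/n)\,u)$ with $o=0$ has $\Gamma$ at infinity and induces $u$. Its uniqueness follows from the same lemmas and Main Result~\ref{MR2}.

It remains to identify the residue. We use the following facts from \cite{Par}. The germs of sectors at $o$ form a weak generalized $n$-gon $Y_o$, the residue of $Y$ at $o$. Taking germs defines a morphism $x\mapsto\bar x$ from $\Gamma$ to $Y_o$ that is surjective on flags and maps $\partial A$ isomorphically to an apartment whenever $o\in A$. Two sectors at $o$ with opposite germs lie in a common apartment.

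If $x$ and $y$ are residually opposite, extend a path of valuation zero between them by one more step of valuation zero. By Lemma~\ref{lemma:basic}(a) they are opposite in a non-folded apartment, so $\bar x$ and $\bar y$ are opposite. Conversely, let $\bar x$ and $\bar y$ be opposite. Choose a flag $c\ni x$, and flags $d,d'\ni y$ with $u(d,d')=0$. The germs of $d$ and $d'$ are distinct by Lemma~\ref{lemma:basic}(b), so one of them is opposite the germ of $c$. Hence $x$ and $y$ are opposite in the boundary of an apartment through $o$. This boundary is non-folded, so they are residually opposite.

An element of a weak generalized polygon is determined by the set of elements opposite it, as one sees in an apartment containing two given elements. So two elements of $\Gamma$ have the same residual opposites if and only if they have the same germ. Since taking germs is surjective on flags, it induces an isomorphism from the residue of $u$ to $Y_o$. This completes the proof of Main Result~\ref{MR3}.

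\end{document}
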